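\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{R}
\DeclareMathOperator{\tens}{T}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
\Large\textbf{Asymptotic tensor rank of graph tensors:\\ within a factor $\sqrt2$ of the maximum cut}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

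\begin{abstract}
The exponent of the asymptotic rank of a graph tensor lies between the maximum cut of the graph and its number of edges. We prove that, for every graph, it is at most the geometric mean of these two numbers, and hence at most $\sqrt2$ times the maximum cut. We show that $\sqrt2$ is exactly the limit of the Ptolemy--Zhou relaxation of the asymptotic spectrum. We then go past this limit: for an absolute constant $\varepsilon>0$, the exponent is at most $\sqrt2-\varepsilon$ times the maximum cut. This step uses a bound on the size of Euclidean cross-polytopes in spectral metrics. It follows that the relaxation is not exact, and that there are graphs of arbitrarily large girth with a smaller exponent per edge than matrix multiplication.
\end{abstract}

\section{Introduction}

A graph $G=(V,E)$ defines a tensor $\tens(G)$ with one leg for each vertex: put the tensor $b_1\otimes b_1+b_2\otimes b_2$ on each edge, and group the factors that meet at a vertex. The triangle gives the $2\times2$ matrix multiplication tensor. The rank of $\tens(G)^{\otimes N}$ grows like $2^{\omega(\tens(G))N}$, and the problem of finding the exponent $\omega(\tens(G))$ was taken up by Christandl and Zuiddam \cite{CZ} and by Christandl, Vrana and Zuiddam \cite{CVZ}.

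Let $f(G)$ be the size of a maximum cut of $G$. A flattening and the trivial decomposition give
\begin{equation}\label{trivial}
f(G)\le\omega(\tens(G))\le|E|\le2f(G).
\end{equation}
It was asked in \cite{CVZ} whether the first inequality is always an equality. It is not, since OpenAI has shown that the matrix multiplication exponent equals $9/4$ (see \cite{OpenAI} for the upper bound, and the account in \cite{WCLG} for the equality). What remains of the question is how far apart the two sides can be.

The exponent is now known for complete graphs, for cycles and for graphs on at most five vertices, and it is known approximately for some nearly bipartite graphs \cite{Zhou,WCLG}. For arbitrary graphs we are not aware of a published improvement on the factor $2$ in \eqref{trivial}. In this paper we prove that every graph satisfies
\begin{equation}\label{maineq}
\omega(\tens(G))\le\sqrt{|E|\,f(G)}\qquad\text{and}\qquad
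\omega(\tens(G))\le(\sqrt2-\varepsilon)f(G),
\end{equation}
where $\varepsilon>0$ is an absolute constant. This falls short of a formula for the exponent. The triangle shows that the best possible factor is at least $9/8$, and we do not close the remaining gap. Our $\varepsilon$ comes from a compactness argument and is not explicit.

Both bounds are proved through Strassen's asymptotic spectrum. A spectral point gives a distance between any two tensor legs, and the exponent is the largest total length of the edges of $G$. We round such a metric to a random cut, and Ptolemy's inequality bounds the probability that an edge is cut. This gives the first bound. If the factor $\sqrt2$ were approached, then three random edges would look like the diagonals of a Euclidean octahedron. We show that spectral metrics contain no octahedron of the required size. To do so we add new legs to the spectral point and study unit tensors supported on arbitrary sets of legs.

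In the language of entanglement theory, $\omega(\tens(G))$ is the rate at which GHZ states are consumed when a network of EPR pairs is prepared by stochastic local operations. Our bounds say that this rate is less than $\sqrt2$ times the largest bipartite entanglement in the network, however many parties there are.

\subsection{Preliminaries}

All tensors are complex. Graphs are finite, have at least one edge, and may have multiple edges but no loops. For a finite set $V$, a \emph{$V$-tensor} has one leg for each element of $V$. We call these elements \emph{sites}. We write $\phi\le\psi$ if $\phi$ is obtained from $\psi$ by applying a linear map to each leg. Direct sums and tensor products are taken leg by leg. We write $[n]=\{1,\dots,n\}$.

\begin{definition}
For nonempty $A\subseteq V$, let $\tens_n(A)$ be the $V$-tensor that equals $\sum_{i\in[n]}b_i\otimes\dots\otimes b_i$ on the sites of $A$ and has one-dimensional legs elsewhere. For a graph $G=(V,E)$ put
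\[
\tens(G)\coloneqq\bigotimes_{e\in E}\tens_2(e),\qquad
\omega(\tens(G))\coloneqq\lim_{N\to\infty}\tfrac1N\log_2\rank(\tens(G)^{\otimes N}).
\]
The \emph{exponent per edge} is $\tau(\tens(G))\coloneqq\omega(\tens(G))/|E|$.
\end{definition}

\begin{definition}
A \emph{spectral point on $V$} is a map $F$ from $V$-tensors to $\RR_{\ge0}$ that is monotone under $\le$, additive under $\oplus$, multiplicative under $\otimes$, and satisfies $F(\tens_n(V))=n$. Given $F$, define
\[
\delta(A)\coloneqq\log_2F(\tens_2(A)),\qquad d(x,y)\coloneqq\delta(\{x,y\}).
\]
We call $d$ a \emph{spectral metric}, although distinct sites may be at distance zero.
\end{definition}

The function $\delta$ is monotone, vanishes on singletons, and is at most $1$. Comparing powers of $n$ with powers of $2$ gives $F(\tens_n(A))=n^{\delta(A)}$. The function $\delta$ appears as a spectral diversity in \cite{Div}.

We use the following three theorems.

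\begin{theorem}[Strassen \cite{Str88}; see also \cite{CVZ23}]\label{duality}
The spectral points on $V$ form a compact space under pointwise convergence. They are monotone under degeneration. The asymptotic rank of $\phi$ is $\max_FF(\phi)$. If $F(\phi)\le F(\psi)$ for all $F$, then there are integers $c_n=2^{o(n)}$ with $\phi^{\otimes n}\le(\psi^{\otimes n})^{\oplus c_n}$.
\end{theorem}

In particular,
\begin{equation}\label{length}
\omega(\tens(G))=\max_{d\text{ spectral}}\ \sum_{xy\in E}d(x,y).
\end{equation}

\begin{theorem}[{Zhou \cite[Lemma 5.1]{Zhou}}]\label{massthm}
Every spectral metric $d$ on $V$ satisfies the \emph{mass inequality}: for every probability distribution $p$ on $V$,
\begin{equation}\label{mass}
\sum_{(u,v)\in V^2}p_up_v\,d(u,v)\le\tfrac12.
\end{equation}
\end{theorem}

\begin{theorem}[{OpenAI; as stated in \cite[Section 2.3]{WCLG}}]\label{cat}
After sites at distance zero are identified, every spectral metric embeds isometrically in a complete $\mathrm{CAT}(0)$ space. Hence, by \cite{FLS}, it satisfies \emph{Ptolemy's inequality}
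\begin{equation}\label{ptolemy}
d(x,y)\,d(x',y')\le d(x,x')\,d(y,y')+d(x,y')\,d(y,x').
\end{equation}
\end{theorem}

Let us review what is known about the exponent. The bound $\tau(\tens(K_k))\le0.772943$ for $k\ge4$ was proved in \cite{CVZ} and slightly improved in \cite{Brand}. Zhou \cite{Zhou} and, independently, Khoruzhii proved $\omega(\tens(K_k))\le k^2/4$, and this is now known to be an equality; see \cite{WCLG} for the history.

The work closest to ours is that of Wang, Cao, Li and Gao \cite{WCLG}. They define the \emph{Ptolemy--Zhou relaxation} $B(G)$ as the maximum of $\sum_{xy\in E}d(x,y)$ over all pseudometrics that satisfy \eqref{mass} and \eqref{ptolemy}. They also define the \emph{three-block bound} $L_3(G)$ as the largest rectangular matrix multiplication exponent obtained by merging the vertices into three blocks. Then
\begin{equation}\label{sandwich}
f(G)\le L_3(G)\le\omega(\tens(G))\le B(G).
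\end{equation}
They prove $L_3=B$ for weighted cycles and for weighted graphs on at most five vertices. They prove $\omega(\tens(G))\le\frac{100}{93}L_3(G)$ when deleting two weighted edges makes $G$ bipartite. They also give a graph on six vertices with $L_3<B$. That example does not tell which of the last two inequalities in \eqref{sandwich} is strict.

\subsection{Our results}

Our first result is an explicit bound for all graphs.

\begin{theorem}\label{geomean}
Every graph $G=(V,E)$ satisfies
\[
\omega(\tens(G))\le B(G)\le\sqrt{|E|\,f(G)}\le\sqrt2\,f(G).
\]
\end{theorem}

For example, a graph whose maximum cut contains less than $9/16$ of its edges has exponent per edge below $3/4$, which is the value for matrix multiplication.

The factor $\sqrt2$ cannot be lowered by using \eqref{mass} and \eqref{ptolemy} alone.

\begin{proposition}\label{gap}
$\sup_GB(G)/f(G)=\sqrt2$.
\end{proposition}

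Our main result is that the true exponent stays away from this limit.

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon>0$ such that every graph satisfies $\omega(\tens(G))\le(\sqrt2-\varepsilon)f(G)$.
\end{theorem}

The additional information about spectral metrics that makes this possible is the following.

\begin{theorem}\label{cross}
Let $d$ be a spectral metric on the sites $x_1^\pm,\dots,x_t^\pm$. Suppose that $d(x_i^+,x_i^-)=D$ for all $i$, and that all other pairs of distinct sites are at distance $D/\sqrt2$. Then
\[
D\le\frac{\sqrt{2/\pi}}{\E\max_{i\in[t]}|g_i|},
\]
where $g_1,\dots,g_t$ are independent standard Gaussian variables. In particular, $D<1/\sqrt2$ if $t\ge3$.
\end{theorem}

The bound tends to zero as $t$ grows. By contrast, this Euclidean configuration satisfies the conclusions of Theorems~\ref{massthm} and~\ref{cat} with $D=1/\sqrt2$ for every $t$, since it lies on a sphere of radius $1/\sqrt8$.

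\begin{corollary}\label{cor}
\begin{enumerate}
\item There are graphs with $\omega(\tens(G))<B(G)$.
\item There are a constant $c<1/\sqrt2$ and regular graphs of a fixed degree and arbitrarily large girth with $\tau(\tens(G))\le c$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from Proposition~\ref{gap} and Theorem~\ref{main}. For the second, let $p\equiv1\pmod4$ be prime. The nonbipartite Ramanujan graphs of \cite{LPS} are $(p+1)$-regular, have arbitrarily large girth, and have least eigenvalue at least $-2\sqrt p$. Evaluating the adjacency form on sign vectors gives
\begin{equation}\label{ramanujan}
f(G)\le\Bigl(\frac12+\frac{\sqrt p}{p+1}\Bigr)|E|.
\end{equation}
Fix a large $p$ and apply Theorem~\ref{main}.
\end{proof}

\subsection{Questions}

Our first question is whether matrix multiplication is the graph tensor that is furthest from its flattening bound.

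\begin{question}
Does every graph satisfy $\omega(\tens(G))\le\frac98f(G)$?
\end{question}

Our second question concerns the graphs for which Theorem~\ref{geomean} gives the worst factor.

\begin{question}
If $f(G_n)/|E(G_n)|\to\frac12$, does it follow that $\tau(\tens(G_n))\to\frac12$?
\end{question}

This holds for complete graphs. The proof of Proposition~\ref{gap} shows that the Ptolemy--Zhou relaxation cannot give a positive answer to either question.

\subsection{Outline}

In Section~\ref{seccut} we prove Theorem~\ref{geomean} and Proposition~\ref{gap}, and we deduce Theorem~\ref{main} from Theorem~\ref{cross}. In Section~\ref{seccross} we prove Theorem~\ref{cross}.

\section{Upper bound on the exponent in terms of the maximum cut}\label{seccut}

\subsection{Preliminaries}

We will need to pass from a spectral point on many sites to a spectral point on a few of them. For a map $\pi\colon W\to V$ and a $W$-tensor $\phi$, let $\pi_*\phi$ be the $V$-tensor obtained by grouping the legs in each fibre of $\pi$. An empty fibre gives a one-dimensional leg.

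\begin{lemma}\label{pullback}
Let $F$ be a spectral point on $V$, let $\pi\colon W\to V$, and suppose that $\gamma\coloneqq\delta(\pi(W))>0$. Then $\phi\mapsto F(\pi_*\phi)^{1/\gamma}$ is a spectral point on $W$. Its metric is $d(\pi(u),\pi(v))/\gamma$.
\end{lemma}

\begin{proof}
Put $H(\phi)=F(\pi_*\phi)$. This map is monotone, multiplicative and subadditive under direct sums, and $H(\tens_n(W))=n^\gamma$. It remains to prove that $H^{1/\gamma}$ is additive. Let $a=H(\phi)^{1/\gamma}$ and $b=H(\psi)^{1/\gamma}$. We have
\[
(\phi\oplus\psi)^{\otimes n}\cong\bigoplus_{j=0}^n\tens_{\binom nj}(W)\otimes\phi^{\otimes j}\otimes\psi^{\otimes(n-j)}.
\]
So $H(\phi\oplus\psi)^n$ lies between $\bigl(\max_j\binom nja^jb^{n-j}\bigr)^\gamma$ and $n+1$ times this number. Taking $n$th roots and letting $n\to\infty$ gives $H(\phi\oplus\psi)=(a+b)^\gamma$.
\end{proof}

The next lemma is due to Foertsch and Schroeder \cite{FS}. We include a short proof.

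\begin{lemma}\label{snowflake}
If $\rho$ is a pseudometric, then $\sqrt\rho$ satisfies Ptolemy's inequality.
\end{lemma}

\begin{proof}
Write $p=\rho(x,x')$, $q=\rho(y,y')$, $r=\rho(x,y')$ and $s=\rho(y,x')$. By the symmetries of \eqref{ptolemy} we may assume $p\le q$ and $r\le s$. We have $\rho(x',y')\le p+r$ and $\rho(x,y)\le\min\{r+q,\,p+s\}$. Therefore
\[
\rho(x,y)\rho(x',y')\le p(r+q)+r(p+s)=pq+rs+2pr\le(\sqrt{pq}+\sqrt{rs})^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{geomean}}\label{secround}

Let $d$ be a pseudometric on $V$ that satisfies \eqref{mass} and \eqref{ptolemy}. Let $(x,y)$ and $(x',y')$ be independent uniformly random edges, each with a uniformly random orientation. Put
\[
\ell=d(x,y),\qquad\ell'=d(x',y'),\qquad\lambda=\E\,\ell,\qquad m=f(G)/|E|.
\]
We must show that $\lambda^2\le m$, and we may assume $\lambda>0$.

The edge $(x',y')$ defines a random cut. For $v\in V$ let
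\[
s(v)=d(v,x')+d(v,y').
\]
Independently for all $v$, put $v$ on the first side with probability $d(v,x')/s(v)$, or with probability $\frac12$ if $s(v)=0$. Let $P$ be the probability, given both edges, that $x$ and $y$ are separated. No cut contains more than a fraction $m$ of the edges, so
\begin{equation}\label{cutbound}
\E[P\mid x',y']\le m.
\end{equation}
By the definition of $P$ and Ptolemy's inequality,
\begin{equation}\label{prob}
P\,s(x)\,s(y)=d(x,x')d(y,y')+d(x,y')d(y,x')\ge\ell\ell'.
\end{equation}
This holds also when $s(x)$ or $s(y)$ is zero.

Next we bound $s$ on average. Let $a=\ell\ell'/\lambda^2$, so that $\E\,a=1$. The numbers $p_v=\E[\ell\cdot\mathbf 1_{x=v}]/\lambda$ form a probability distribution on $V$. Since the orientations are uniform, the mass inequality gives
\begin{equation}\label{sbound}
\E[a\,s(x)]=\E[a\,s(y)]=2\sum_{u,v}p_up_v\,d(u,v)\le1.
\end{equation}

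Finally, the inequality of arithmetic and geometric means and \eqref{prob} give
\begin{equation}\label{amgm}
\frac P{\lambda^2}+a\,s(x)+a\,s(y)\ge3\Bigl(a^2\,\frac{P\,s(x)\,s(y)}{\lambda^2}\Bigr)^{1/3}\ge3a.
\end{equation}
Let $\Delta\ge0$ be the left-hand side minus $3a$. By \eqref{cutbound} and \eqref{sbound},
\begin{equation}\label{defect}
0\le\E\,\Delta\le\frac m{\lambda^2}-1.
\end{equation}
Thus $\lambda^2\le m$, which gives $B(G)\le\sqrt{|E|f(G)}$. The other two inequalities follow from \eqref{sandwich} and $|E|\le2f(G)$. \qed

\subsection{Proof of Proposition~\ref{gap}}

Fix $0<\eta<\frac12$. Let $\theta=1-\eta$, choose an integer $R$ with $2\theta^R\le\eta$, and choose an integer $n\ge2/\eta$. By \eqref{ramanujan} there is a connected graph $G$ of girth greater than $n^2R$ with $f(G)\le(\frac12+\eta)|E|$. Define
\[
\kappa(u,v)=(-\theta)^{\dist_G(u,v)}.
\]

We claim that on any set of at most $n$ vertices there are random signs $\sigma_v$ with $|\E[\sigma_u\sigma_v]-\kappa(u,v)|\le\eta$ for all $u,v$ in the set. To see this, join each pair at distance at most $R$ by a shortest path. The resulting subgraph $H$ has at most $n^2R$ edges, so it is a forest. Choose a uniform sign at a root of each component. Along each edge of $H$, flip the sign independently with probability $(1+\theta)/2$. Then $\E[\sigma_u\sigma_v]=(-\theta)^{\dist_H(u,v)}$, read as $0$ for different components. This equals $\kappa(u,v)$ if $\dist_G(u,v)\le R$. Otherwise both numbers have absolute value at most $\theta^R$. This proves the claim.

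Put $\rho(u,v)=1-\kappa(u,v)+3\eta$ for $u\ne v$, and $\rho(u,u)=0$. On any three vertices, the off-diagonal values of $\rho$ exceed those of the pseudometric $1-\E[\sigma_u\sigma_v]$ by amounts between $2\eta$ and $4\eta$. So $\rho$ is a metric.

Let $p$ be a probability distribution on $V$ and put $\bar\kappa=\sum_{u,v}p_up_v\kappa(u,v)$. Draw $v_1,\dots,v_n$ independently from $p$. The claim and $(\sum_i\sigma_{v_i})^2\ge0$ give $n^{-2}\sum_{i,j}\kappa(v_i,v_j)\ge-\eta$. Taking expectations gives $(1-\frac1n)\bar\kappa+\frac1n\ge-\eta$. Since $\bar\kappa\ge-1$, we get $\bar\kappa\ge-\eta-\frac2n\ge-2\eta$. Hence $\sum_{u,v}p_up_v\rho(u,v)\le1+5\eta$.

It follows that
\[
d=\frac12\sqrt{\frac{\rho}{1+5\eta}}
\]
satisfies \eqref{mass}, by concavity of the square root. It satisfies \eqref{ptolemy} by Lemma~\ref{snowflake}. On every edge we have $\rho\ge2$. Therefore
\[
\frac{B(G)}{f(G)}\ge\frac{\sqrt2}{(1+2\eta)\sqrt{1+5\eta}}.
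\]
Let $\eta\to0$. The reverse inequality is Theorem~\ref{geomean}. \qed

\subsection{Proof of Theorem~\ref{main}}

We assume Theorem~\ref{cross}. Suppose that Theorem~\ref{main} is false. By Theorem~\ref{geomean} there are then graphs $G_n$ with $\omega(\tens(G_n))/f(G_n)\to\sqrt2$. Choose spectral metrics $d_n$ that attain \eqref{length}, and define $\lambda_n$ and $m_n$ as in Section~\ref{secround}. Since $\lambda_n/m_n\le m_n^{-1/2}\le\sqrt2$, we have
\[
m_n\to\tfrac12,\qquad\lambda_n\to\lambda\coloneqq1/\sqrt2.
\]

Draw three independent random oriented edges of $G_n$. Record the fifteen distances between their endpoints, and the value of $P$ for each of the six ordered pairs of edges. This is a random point of $[0,1]^{21}$. Pass to a subsequence along which its distribution converges weakly.

Consider an ordered pair $(x,y),(x',y')$ of the three edges under the limit distribution, with the notation of Section~\ref{secround}. The relations \eqref{prob} are closed conditions, so they still hold almost surely. The lengths $\ell$ and $\ell'$ are still independent, with mean $\lambda$. By \eqref{cutbound} we have $\E[P\ell']\le\lambda/2=\lambda^3$. By \eqref{defect} we have $\Delta=0$ almost surely.

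So equality holds throughout \eqref{amgm}, which means that
\[
P/\lambda^2=a\,s(x)=a\,s(y)=a.
\]
In particular $P=\ell\ell'$. Then $\lambda\,\E[\ell'^2]=\E[P\ell']\le\lambda^3$, so $\ell'$ has variance zero. All three edges therefore have length $\lambda$. Hence $a=1$, $P=\frac12$ and $s(x)=s(y)=1$. The same holds with the two edges exchanged, so for some $u$ we have
\[
d(x,x')=d(y,y')=u,\qquad d(x,y')=d(y,x')=1-u.
\]
Now \eqref{prob} gives $u^2+(1-u)^2=\frac12$, and so $u=\frac12$.

The limit distribution is thus a single point. Consequently we can choose three edges in each $G_n$ whose lengths tend to $1/\sqrt2$, while the twelve other distances between their endpoints tend to $\frac12$.

Apply Lemma~\ref{pullback} to the map from six sites to these endpoints. For large $n$ it gives a spectral point on six sites whose distances are these distances divided by some $\gamma_n\in[\frac12,1]$. By compactness we may assume that these spectral points converge and that $\gamma_n\to\gamma\le1$. The limit satisfies the hypothesis of Theorem~\ref{cross} with $t=3$ and $D=1/(\sqrt2\gamma)\ge1/\sqrt2$. This is a contradiction. \qed

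\section{Upper bound on cross-polytopes in spectral metrics}\label{seccross}

The proof of Theorem~\ref{cross} has three ingredients. The given sites span a flat region in any $\mathrm{CAT}(0)$ space that contains them. The function $\delta$ is submodular. Midpoints can be added as new sites in such a way that $\delta$ is convex. Together these force $\delta$ to be at least the suitably normalized mean width of the region.

\subsection{Preliminaries}

We use the following facts about a complete $\mathrm{CAT}(0)$ space $X$. For the first three see \cite[Chapters II.1 and II.2]{BH}.
\begin{enumerate}
\item Midpoints are unique. In any quadrilateral, the sum of the squared diagonals is at most the sum of the squared sides.
\item The angle between two geodesics with a common starting point is the limit of the comparison angles at that point, and is at most each of them.
\item If an angle of a triangle equals its comparison angle, then the convex hull of the triangle is isometric to the filled comparison triangle.
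\item Every $1$-Lipschitz map from a subset of $\RR^t$ to $X$ extends to a $1$-Lipschitz map on $\RR^t$ (Lang and Schroeder \cite{LS}).
\end{enumerate}
Let $e_1,\dots,e_t$ be the standard basis of $\RR^t$, and let $K=\conv\{\pm e_1,\dots,\pm e_t\}$.

\begin{lemma}\label{flat}
Every isometric embedding of $\{\pm e_1,\dots,\pm e_t\}$ in $X$ extends to an isometric embedding of $K$.
\end{lemma}

\begin{proof}
Let $h\colon\RR^t\to X$ be a $1$-Lipschitz extension, and write $d$ for the metric of $X$. Call a unit vector $u$ \emph{regular} if, for all $y\in\RR^t$ and $s\in\RR$,
\[
\lim_{\eta\downarrow0}\ \eta^{-1}d\bigl(h(\eta y),h(\eta(y+su))\bigr)=|s|.
\]
Since $d(h(e_i),h(-e_i))=2$, we have
\[
2-|y-e_i|\le d(h(y),h(-e_i))\le|y+e_i|.
\]
Both outer expressions are $1+y_i+O(|y|^2)$. By the triangle inequality, $e_i$ is regular.

Suppose that $u$ and $u'$ are orthogonal and regular. Any segment parallel to their span is a side of a possibly degenerate rhombus with diagonals parallel to $u$ and $u'$. Scale the rhombus by $\eta$ and apply $h$. The diagonals keep their lengths up to $o(\eta)$, and no side gets longer. The quadrilateral inequality is an equality for a Euclidean rhombus, so every side keeps its length up to $o(\eta)$. Hence all unit vectors in the span of $u$ and $u'$ are regular. By induction, all unit vectors are regular.

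Let $Y=\{y: d(h(0),h(y))=|y|\}$. This set contains each $\pm e_i$. For $y\in Y$, the map $h$ is isometric on the segment $[0,y]$. Let $y,y'\in Y$ be nonzero. By regularity, the angle between the geodesics $h([0,y])$ and $h([0,y'])$ is the Euclidean angle between $y$ and $y'$. So $d(h(y),h(y'))\ge|y-y'|$, and equality holds because $h$ is $1$-Lipschitz. Thus $h$ is isometric on $Y$, and it maps $[y,y']$ onto a geodesic.

The angle at $h(0)$ therefore equals its comparison angle, and the third fact gives $[y,y']\subseteq Y$. (If $0,y,y'$ are collinear, this inclusion is immediate.) So $Y$ is convex and contains $K$.
\end{proof}

We also use that the functions $x\mapsto|\langle v,x\rangle|$, for $v\in\RR^t$, span a dense subspace of the even continuous functions on the unit sphere \cite[Section 3.5]{Sch}.

\subsection{Submodularity}

The following proof degenerates by quadratic weights, as in \cite{Str87,VC}. The idea of first taking a Fourier transform, so that the square of a difference becomes a sum of local terms, comes from OpenAI's upper bound for matrix multiplication \cite{OpenAI}.

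\begin{lemma}\label{submodular}
For every spectral point and all sets $A,B$ with $A\cap B\neq\emptyset$,
\[
\delta(A\cup B)+\delta(A\cap B)\le\delta(A)+\delta(B).
\]
\end{lemma}

\begin{proof}
It suffices to prove, for $\emptyset\ne S\subseteq A$ and $b\notin A$, that
\begin{equation}\label{increment}
\delta(A\cup\{b\})+\delta(S)\le\delta(A)+\delta(S\cup\{b\}).
\end{equation}
The lemma then follows by adding the elements of $B\setminus A$ one at a time to both $A$ and $A\cap B$.

Let $s=|S|$, fix $i_0\in S$, and put $q=(s+2)n$. Consider $\tens_n(A)\otimes\tens_q(S\cup\{b\})$, and apply the Fourier transform of $\ZZ/q\ZZ$ on each leg of the second factor. Up to a scalar and a relabelling, we obtain a sum of basis tensors described as follows. Every site of $A$ holds a common index $u\in[n]$, every $i\in S$ also holds an index $v_i$, the site $b$ holds an index $v$, and $\sum_{i\in S}v_i\equiv v\pmod q$.

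Restrict locally to $v\in[n]$, to $v_i\in[n]$ for $i\ne i_0$, and to $-sn\le v_{i_0}\le n$. In these ranges the congruence is an equality of integers. On the remaining terms,
\[
(u-v)^2=u^2+v^2-\sum_{i\in S}2uv_i.
\]
Each summand on the right depends on the indices at a single site. So there is a degeneration that keeps exactly the terms with $u=v$.

If $s\ge2$, we degenerate a second time, with the weight
\[
(s-1)\sum_{i\in S\setminus\{i_0\}}v_i^2-(u-v_{i_0})^2.
\]
This is again a sum of local terms. Since $u-v_{i_0}=\sum_{i\ne i_0}v_i$, it is nonnegative, and it vanishes exactly when the $v_i$ with $i\ne i_0$ have a common value $w$. The surviving terms are indexed by $(u,w)\in[n]^2$, with $v_{i_0}=u-(s-1)w$. The indices at each site of $S$ determine $(u,w)$, and the other sites of $A\cup\{b\}$ hold $u$.

We have obtained $\tens_n(A\cup\{b\})\otimes\tens_n(S)$. For $s=1$ the first degeneration already gives this. Hence
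\[
n^{\delta(A\cup\{b\})+\delta(S)}\le n^{\delta(A)}\bigl((s+2)n\bigr)^{\delta(S\cup\{b\})},
\]
and letting $n\to\infty$ proves \eqref{increment}.
\end{proof}

\subsection{Adding midpoints}

The space in Theorem~\ref{cat} already has midpoints. We need midpoints that are sites of a spectral point and that control $\delta$ on all sets, so we construct them directly.

\begin{lemma}\label{extension}
Let $F$ be a spectral point on $V$. Let $V'\supseteq V$ be finite, and let $\pi_1,\pi_2\colon V'\to V$ be the identity on $V$. Then there is a spectral point $F'$ on $V'$ whose function $\delta'$ satisfies
\begin{align*}
\delta'(A)&=\delta(A)&&\text{for }A\subseteq V,\\
\delta'(A)&\le\tfrac12\bigl(\delta(\pi_1A)+\delta(\pi_2A)\bigr)&&\text{for }A\subseteq V'.
\end{align*}
\end{lemma}

\begin{proof}
All sets $A$ below are nonempty. For a $V'$-tensor $\psi$ put
\[
U(\psi)=\sqrt{F(\pi_{1*}\psi)\,F(\pi_{2*}\psi)}.
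\]
This function is multiplicative. For a $V$-tensor $\phi$, let $\hat\phi$ be the $V'$-tensor obtained by adding one-dimensional legs. We first observe that
\begin{equation}\label{sumbound}
\hat\phi\le\psi_1\oplus\dots\oplus\psi_k\quad\Longrightarrow\quad F(\phi)\le\sum_jU(\psi_j).
\end{equation}
Indeed, the restriction writes $\phi=\sum_j\phi_j$ with $\hat\phi_j\le\psi_j$. Then $\phi_j\le\pi_{i*}\psi_j$ for both $i=1$ and $i=2$, so $F(\phi_j)\le U(\psi_j)$.

Now let $\phi=\bigotimes_{A\subseteq V}\tens_2(A)$ and $\alpha=F(\phi)$. For $A\subseteq V'$ let $\beta_A=U(\tens_2(A))$. It suffices to find $F'$ with
\begin{equation}\label{wanted}
F'(\hat\phi)\ge\alpha\qquad\text{and}\qquad F'(\tens_2(A))\le\beta_A\quad\text{for all }A\subseteq V'.
\end{equation}
The second condition is the required inequality. Because $\alpha=\prod_{A\subseteq V}\beta_A$, the first condition then forces equality for $A\subseteq V$.

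Suppose that no such $F'$ exists. By compactness there is $\theta>1$ such that every $F'$ violates one of the conditions \eqref{wanted} by a factor of at least $\theta$. Let $c=\max_{F'}F'(\hat\phi)$. For every $F'$ and every positive integer $L$,
\[
F'(\hat\phi)\le\frac\alpha\theta+c\,\theta^{-L}\sum_A\Bigl(\frac{F'(\tens_2(A))}{\beta_A}\Bigr)^L.
\]
Choose $L$ with $\alpha/\theta+2^{|V'|}c\,\theta^{-L}<\alpha$. Round the coefficients slightly upwards to rational numbers and clear denominators. We get positive integers $q$, $n_0$ and $n_A$ such that
\begin{gather*}
q\,F'(\hat\phi)\le n_0+\sum_An_AF'(\tens_2(A))^L\quad\text{for all }F',\\
\beta\coloneqq n_0+\sum_An_A\beta_A^L<q\alpha.
\end{gather*}

Let $\psi=\tens_1(V')^{\oplus n_0}\oplus\bigoplus_A(\tens_2(A)^{\otimes L})^{\oplus n_A}$. Theorem~\ref{duality} gives
\[
(\hat\phi^{\oplus q})^{\otimes n}\le(\psi^{\otimes n})^{\oplus c_n},\qquad c_n=2^{o(n)}.
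\]
The left-hand side restricts to $(\phi^{\oplus q})^{\otimes n}$ with one-dimensional legs added. Expand the right-hand side as a direct sum of products of the tensors $\tens_2(A)$, and apply \eqref{sumbound}. This yields $(q\alpha)^n\le c_n\beta^n$, which is false for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{cross}}

Put $r=D/2$. We may assume $r>0$.

\paragraph{Step 1: filling the cross-polytope with sites.}
Let $V_0=\{x_1^\pm,\dots,x_t^\pm\}$ and $V_{n+1}=V_n\times V_n$, and identify $V_n$ with the diagonal of $V_{n+1}$. Apply Lemma~\ref{extension} repeatedly, with the two coordinate projections. This gives spectral points on all $V_n$ whose functions $\delta$ agree on common subsets. For nonempty $A,B\subseteq V_n$ we have
\begin{equation}\label{convex}
\delta(A\times B)\le\tfrac12\bigl(\delta(A)+\delta(B)\bigr).
\end{equation}
Taking $\{u\}\times\{u,v\}$ and $\{u,v\}\times\{v\}$ shows that the site $(u,v)$ is a metric midpoint of $u$ and $v$.

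Label the sites by points of $K$, by setting $z(x_i^\pm)=\pm e_i$ and $z(u,v)=\frac12(z(u)+z(v))$. Embed $V_n$ in a $\mathrm{CAT}(0)$ space by Theorem~\ref{cat}. By Lemma~\ref{flat}, the sites of $V_0$ span an isometric copy of $rK$. Since midpoints are unique, induction shows that each site $v$ lies at the point $rz(v)$ of this copy. Hence
\[
d(u,v)=r\,|z(u)-z(v)|.
\]

By Lemma~\ref{submodular}, adding to a set a site at distance zero from one of its members does not change $\delta$. So $\delta(A)$ depends only on $z(A)$. From now on we regard $\delta$ as a function of finite sets of labels.

\paragraph{Step 2: rescaling at the centre.}
Let $K_0=\{0,\pm e_1,\dots,\pm e_t\}$. If $a\in\ZZ^t$ and $\|a\|_1\le2^n$, then $2^{-n}a$ is an average of $2^n$ points of $K_0$, so it is a label. For finite nonempty $A\subseteq\ZZ^t$ define
\[
N(A)=\lim_{n\to\infty}2^n\,\delta(2^{-n}A).
\]
The sequence is nonincreasing, by \eqref{convex} with $B=\{0\}$, so the limit exists. The function $N$ has the following properties, where $+$ denotes the Minkowski sum.
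\begin{enumerate}
\item[(a)] $N$ is monotone and satisfies the inequality of Lemma~\ref{submodular}.
\item[(b)] $N(\{a,b\})=r|a-b|$, \ $N(2A)=2N(A)$, \ and $N(K_0)\le\delta(K_0)\le1$.
\item[(c)] $N(A+B)\le N(A)+N(B)$. In particular, $N$ is translation invariant.
\item[(d)] If $A\subseteq\conv B$, then $N(A)\le N(B)$.
\item[(e)] $N(A+\{0,v\})=N(A)+r|v|$ for all $v\in\ZZ^t$.
\end{enumerate}
Properties (a) and (b) follow from the definition, and (c) follows from \eqref{convex}.

For (d), write each point of $A$ as a convex combination of points of $B$, and round the coefficients to multiples of $2^{-j}$ with sum $1$. This gives a finite set $C\subseteq\ZZ^t$, independent of $j$, such that $2^jA\subseteq B+\dots+B+C$ with $2^j$ copies of $B$. So $2^jN(A)\le2^jN(B)+N(C)$. Let $j\to\infty$.

For (e), put $A_n=A+\{0,v,\dots,nv\}$. The sets $A_n$ and $A_1+nv$ have union $A_{n+1}$, and their intersection contains $A+nv$. By (a) and translation invariance,
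\[
N(A_{n+1})\le N(A_n)+N(A_1)-N(A).
\]
The set $A_n$ contains two points that differ by $nv$. Therefore
\[
nr|v|\le N(A_n)\le N(A)+n\bigl(N(A_1)-N(A)\bigr).
\]
Letting $n\to\infty$ gives $N(A_1)\ge N(A)+r|v|$. The reverse inequality follows from (b) and (c).

\paragraph{Step 3: comparison with zonotopes.}
Fix $0<\eta<1$. The support function of $K$ is $\|x\|_\infty$. Approximate $(1-\eta/2)\|x\|_\infty$ on the unit sphere by a linear combination of functions $|\langle v,x\rangle|$ with rational data, and clear denominators. We get a positive integer $q$ and finitely many vectors $u_i,v_j\in\ZZ^t$ such that, for all $x\in\RR^t$,
\begin{equation}\label{approx}
(1-\eta)\,q\,\|x\|_\infty\le\sum_j|\langle v_j,x\rangle|-\sum_i|\langle u_i,x\rangle|\le q\,\|x\|_\infty.
\end{equation}

Let $Z_1=\sum_i\{-u_i,u_i\}$ and $Z_2=\sum_j\{-v_j,v_j\}$. By (e) and translation invariance, $N(Z_1)=2r\sum_i|u_i|$ and $N(Z_2)=2r\sum_j|v_j|$. The second inequality in \eqref{approx} compares support functions. It says that $Z_2$ lies in the convex hull of $Z_1+K_0+\dots+K_0$, with $q$ copies of $K_0$. By (b), (c) and (d) we get $N(Z_2)\le N(Z_1)+q$, that is,
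\[
D\Bigl(\sum_j|v_j|-\sum_i|u_i|\Bigr)\le q.
\]

Now evaluate the first inequality in \eqref{approx} at a standard Gaussian vector $g$ and take expectations. Since $\E|\langle v,g\rangle|=\sqrt{2/\pi}\,|v|$, we obtain
\[
(1-\eta)\,q\,\E\|g\|_\infty\le\sqrt{2/\pi}\,\Bigl(\sum_j|v_j|-\sum_i|u_i|\Bigr)\le\sqrt{2/\pi}\;\frac qD.
\]
Letting $\eta\to0$ proves the bound on $D$.

For $t=2$ we have $\max\{|g_1|,|g_2|\}=\frac12(|g_1+g_2|+|g_1-g_2|)$, whose mean is $\sqrt2\cdot\sqrt{2/\pi}$. So the bound equals $1/\sqrt2$ for $t=2$. It is strictly decreasing in $t$, which gives the last statement. \qed

\end{document}
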